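\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\TeV}{\;\mathrm{TeV}}

\title{A UNITARITY SUM RULE AND A MIXING--INDEPENDENT BOUND OF 100 TeV ON THE PATI--SALAM LEPTOQUARK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lower bound on the mass of the gauge leptoquark of the symmetry $SU(4)_V\otimes SU(2)_L\otimes G_R$ is derived analytically for arbitrary, independent left- and right-handed quark--lepton mixing matrices. Unitarity gives an exact sum rule which forbids the simultaneous suppression of the decays $B_{d,s}\to e\mu$, $K_L\to\ell\bar\ell'$ and $\mu\to e\gamma$. With the present 90\% C.L. limits it yields $M_X>100$~TeV for every mixing. The best earlier value under the same criterion was 86~TeV. That value, like the later estimates, rested on a numerical search. An explicit mixing shows that these data cannot give more than 104~TeV.
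\end{abstract}

\section{Introduction}

If lepton number is a fourth color \cite{PS}, there is a colored gauge boson $X$ which turns quarks into leptons. Its coupling is fixed by the strong coupling, so a limit on a rare decay becomes a limit on its mass $M_X$, the scale of quark--lepton unification. For the usual assignment of generations, $K_L\to e\mu$ requires $M_X\gtrsim2000$~TeV. But the leptoquark currents contain unknown mixing matrices, and a suitable choice of them switches this decay off \cite{KM,VW}. How light can $X$ be when the mixing is chosen in the most favorable way?

Gvozdev, Kuznetsov, Mikheev and Vassilevskaya \cite{GKMV} obtained a bound free of the mixing from $\pi^0\to\nu\bar\nu$. It was 440~GeV, or 18~TeV if a disputed cosmological limit was accepted. Later work combined several decays.

i) Special mixings gave limits near 40~TeV \cite{KMS}. That analysis omitted one of the two charge states in $B\to e\mu$, as noted in \cite{S}.

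ii) Smirnov \cite{S} set the $K_L$ amplitudes to zero and varied the remaining angles numerically, neglecting interference with the Standard Model (SM). Imposing each experimental limit separately, he found 86~TeV. A similar scale was found in \cite{DDV}.

iii) Gedeonov\'a and Hudec \cite{GH} scanned the 18 mixing parameters with a global likelihood. The lowest mass they found was 90~TeV, with exclusion defined by a loss of four units of log-likelihood.

A scan exhibits allowed points, but does not show that no lighter one exists. This matters here, because the light solutions lie in narrow valleys of the parameter space. A recent study of kaon decays and $\mu\to e$ conversion still considers much lower masses \cite{DF}.

The present paper derives the bound $M_X>100$~TeV on the whole parameter space. The exclusion criterion is that of \cite{GKMV,S}, and the $B\to e\mu$ limits are the same as in \cite{S}. The criterion of \cite{GH} is looser, so its 90~TeV should not be compared directly with this number: the best point of that scan requires about 110~TeV under the criterion used here. What is new with respect to \cite{GH} is the exclusion of all mixings, and the role of $\mu\to e\gamma$.

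As in \cite{S,GH}, there are three fermion generations, and $X$ exchange is the only non-standard contribution. In particular, the scalars are taken to be decoupled. Masses below 1~TeV are excluded by direct searches and are not considered.

\section{Fermion mixing and the sum rule}

In the mass basis, the coupling to the quarks $q=d,s,b$ and the leptons $\ell=e,\mu,\tau$ is
\begin{equation}
{\cal L}_X=\frac{g_S(M_X)}{\sqrt2}\,X_\alpha\sum_{q,\ell}\bar q\gamma^\alpha\big(L_{q\ell}P_L+R_{q\ell}P_R\big)\ell+\mathrm{h.c.},
\label{LX}
\end{equation}
where $L$ and $R$ are arbitrary unitary matrices. Ref.~\cite{GKMV} treats the case $L=R={\cal D}^\dagger$.

The leading $e$--$\mu$ amplitudes will be expressed through two matrices of rank one,
\begin{equation}
N_{qq'}=L_{qe}R^*_{q'\mu},\qquad N'_{qq'}=R_{qe}L^*_{q'\mu}.
\end{equation}
Put $w_{qq'}=\frac12(|N_{qq'}|^2+|N'_{qq'}|^2)$. These nine weights add up to one, since the columns of $L$ and $R$ are unit vectors. For $q=d,s$ define
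\begin{equation}
\beta_q=w_{qb}+w_{bq},\qquad n^2=2w_{bb},\qquad x=\tfrac12\big(|L_{b\tau}|^2+|R_{b\tau}|^2\big).
\end{equation}
The row $b$ of $w$ sums to $\frac12(|L_{be}|^2+|R_{be}|^2)$, and the column $b$ sums to $\frac12(|L_{b\mu}|^2+|R_{b\mu}|^2)$. The two sums together equal $1-x$, because the rows of $L$ and $R$ are unit vectors. This is the sum rule
\begin{equation}
\boxed{\;\beta_d+\beta_s+n^2+x=1.\;}
\label{sum}
\end{equation}
The weight left in the $(d,s)$ block of $w$ is $x+n^2/2$, so
\begin{equation}
h^2\equiv\sum_{q,q'=d,s}\big(|N_{qq'}|^2+|N'_{qq'}|^2\big)=n^2+2x.
\label{h}
\end{equation}

The $K_L$ decays involve the matrix $A_{\ell\ell'}=L_{d\ell}R^*_{s\ell'}+L_{s\ell}R^*_{d\ell'}$. By orthonormality of the rows of $L$ and $R$, the sum of all nine $|A_{\ell\ell'}|^2$ is 2. The row $\tau$ contributes $1-|L_{b\tau}|^2$ to it, and the column $\tau$ contributes $1-|R_{b\tau}|^2$. Removing both, and restoring the entry removed twice, gives
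\begin{equation}
\sum_{\ell,\ell'=e,\mu}|A_{\ell\ell'}|^2=2x+|A_{\tau\tau}|^2\ge2x.
\label{A}
\end{equation}
The same holds with $L\leftrightarrow R$, and with any relative phase between the two terms of $A$.

Thus $x$ cannot be hidden from the kaon decays by any cancellation. The next section shows that $n$ is measured by $\mu\to e\gamma$, and $\beta_q$ by $B_q\to e\mu$. On the subspace where the $K_L$ amplitudes vanish, (\ref{sum}) can also be read off from the explicit formulas of \cite{S}.

\section{Bounds from the individual decays}

At low energy, (\ref{LX}) and a Fierz transformation give
\begin{align}
{\cal L}_{\rm eff}=G\sum\Big[&\,2L_{q\ell}R^*_{q'\ell'}(\bar qP_Rq')(\bar\ell'P_L\ell)\nonumber\\
&-L_{q\ell}L^*_{q'\ell'}(\bar q\gamma^\alpha P_Lq')(\bar\ell'\gamma_\alpha P_L\ell)+(L\leftrightarrow R)\Big],
\end{align}
with $G=2\pi\alpha_S(M_X)/M_X^2$. For a meson $P=(q'\bar q)$ the matrix elements are $\langle0|\bar q\gamma^\alpha\gamma_5q'|P\rangle=if_Pp^\alpha$ and $\langle0|\bar q\gamma_5q'|P\rangle=-if_P\mu_P$, where $\mu_P=m_P^2/(m_q+m_{q'})$. All quark masses are taken at the scale $M_X$. This accounts for the QCD enhancement of the scalar operators.

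Up to a phase, the amplitude of $P\to\ell'^-\ell^+$ is $Gf_P\mu_P\,\bar u(aP_L-bP_R)v$, where
\begin{equation}
a=L_{q\ell}R^*_{q'\ell'}-\frac{m_{\ell'}L_{q\ell}L^*_{q'\ell'}+m_\ell R_{q\ell}R^*_{q'\ell'}}{2\mu_P},\qquad b=a\big|_{L\leftrightarrow R}.
\label{ab}
\end{equation}
The spin sum is $(m_P^2-m_\ell^2-m_{\ell'}^2)(|a|^2+|b|^2)+4m_\ell m_{\ell'}\mathrm{Re}\,ab^*$. It is at least $[m_P^2-(m_\ell+m_{\ell'})^2](|a|^2+|b|^2)$. The leptoquark-induced width into a set of channels therefore obeys
\begin{equation}
\Gamma\ge\rho\,\Gamma_P\,\|(a,b)\|^2,\qquad
\Gamma_P=\frac{\pi\alpha_S^2(M_X)f_P^2\mu_P^2m_P}{2M_X^4}.
\label{width}
\end{equation}
Here $\|(a,b)\|^2=\frac12\sum(|a|^2+|b|^2)$, summed over the channels, and $\rho$ is the smallest value among them of
\[
\Big[1-\frac{(m_\ell+m_{\ell'})^2}{m_P^2}\Big]^{3/2}\Big[1-\frac{(m_\ell-m_{\ell'})^2}{m_P^2}\Big]^{1/2}.
\]
One has $\rho>0.74$ for the kaon and $\rho>0.999$ for $B\to e\mu$. The expression for $\Gamma_P$ agrees with \cite{S}.

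For $\alpha_S(M_Z)=0.118$, the coupling at the scales $m_b$, 163~GeV and 100~TeV is 0.2246, 0.1084 and 0.0604. With $z=\alpha_S/\pi$, a quark mass runs as $z^{12/23}(1+1.175z+1.501z^2)$ for five flavors and as $z^{4/7}(1+1.398z+1.793z^2)$ for six \cite{run}. Hence $m_b=4.18$, 2.73 and 1.91~GeV at these scales. The other inputs are \cite{PDG}
\begin{gather*}
m_b/m_s=53.9,\qquad m_s/m_d=20,\\
f_K,\ f_{B_d},\ f_{B_s}=155.7,\ 190.0,\ 230.3\ \mathrm{MeV},\\
\tau_{K_L}=51.2\ \mathrm{ns},\quad \tau_{B_d}=1.517\ \mathrm{ps},\quad \tau_H=1.62\ \mathrm{ps},\quad \tau_L=1.43\ \mathrm{ps}.
\end{gather*}
The last two lifetimes belong to the heavy and light $B_s$ states. At $M_X=100$~TeV these inputs give
\begin{equation}
\Gamma_K=46.5\ \mathrm{s}^{-1},\quad\Gamma_{B_d}=3.53\cdot10^3\ \mathrm{s}^{-1},\quad\Gamma_{B_s}=5.43\cdot10^3\ \mathrm{s}^{-1}.
\label{num}
\end{equation}

\emph{For the rest of this section suppose that $1\TeV\le M_X\le100\TeV$.} The widths decrease with $M_X$, so the values (\ref{num}) are lower bounds. Also $m_b(M_X)<2.5$~GeV in this range, which implies
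\begin{equation}
\frac{m_\mu}{\mu_K}<0.021,\qquad\frac{m_\mu+m_e}{2\mu_{B_q}}<0.005.
\label{eta}
\end{equation}

\paragraph{Kaon decays.}
Consider the four channels $K_L\to\ell'^-\ell^+$ with $\ell,\ell'=e,\mu$. Without the lepton masses and the CP impurity $\epsilon$ of the $K_L$, the coefficients $a$ form the matrix $A/\sqrt2$. The coefficients $b$ form the same matrix with $L\leftrightarrow R$. By (\ref{A}), $\|(a,b)\|\ge\sqrt x$ in this limit.

Each of the two mass terms in (\ref{ab}) multiplies a matrix whose squared entries sum to at most one. Together they change the norm by at most $m_\mu/\mu_K$. The CP impurity changes it by at most $|\epsilon|<0.003$. Hence
\begin{equation}
\|(a,b)\|>\sqrt x-0.024.
\end{equation}

The data are $\Br(\mu\mu)=(6.84\pm0.11)\cdot10^{-9}$, $\Br(ee)=8.7^{+5.7}_{-4.1}\cdot10^{-12}$ and $\Br(e\mu)<4.7\cdot10^{-12}$ \cite{PDG}. Their sum is below $7.1\cdot10^{-9}$. The SM prediction is $(7.4\pm1.3)\cdot10^{-9}$ \cite{GH}, and I allow it to reach $10^{-8}$. Whatever the interference, the triangle inequality bounds the branching ratio due to $X$ alone by
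\[
\big(\sqrt{7.1\cdot10^{-9}}+\sqrt{10^{-8}}\,\big)^2<3.4\cdot10^{-8}.
\]
Since $\Gamma_K\tau_{K_L}\ge2.38\cdot10^{-6}$, eq.~(\ref{width}) gives $\|(a,b)\|<0.139$. Therefore
\begin{equation}
\sqrt x<0.163,\qquad x<0.027.
\label{xb}
\end{equation}

\paragraph{The decay $\mu\to e\gamma$.}
For a gauge leptoquark, the one-loop dipole amplitude with a chirality flip on the internal quark is finite. Eq.~(2.15) of \cite{CFI}, in the present notation, states that
\[
\Gamma(\tau\to\mu\gamma)=\frac{\alpha\,m_\tau^3m_b^2}{64\pi^4}\Big(\frac{g_S^2}{4M_X^2}\Big)^2|R_{b\tau}L^*_{b\mu}|^2
\]
when only this product of couplings contributes. The amplitude is linear in the internal quark mass. The product with $L\leftrightarrow R$ gives the opposite photon helicity and adds incoherently. For $\mu\to e\gamma$, the terms without an internal flip are proportional to $\sum_qL^*_{qe}L_{q\mu}=0$ or to $\sum_qR^*_{qe}R_{q\mu}=0$, up to $O(m_b^2/M_X^2)$. Thus
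\begin{gather}
\Gamma(\mu\to e\gamma)=\xi\,\frac{\alpha\,\alpha_S^2(M_X)\,m_\mu^3m_b^2}{64\pi^2M_X^4}\,D^2,\label{meg}\\
D^2=\Big|\sum_q\frac{m_q}{m_b}N_{qq}\Big|^2+\Big|\sum_q\frac{m_q}{m_b}N'_{qq}\Big|^2.\nonumber
\end{gather}
The factor $\xi$ stands for higher orders. The leading QED logarithm gives $\xi\simeq1-(8\alpha/\pi)\ln(M_X/m_\mu)\simeq0.75$ \cite{CJ}. To leave room for other corrections I assume only $\xi\ge1/2$.

At 100~TeV, (\ref{meg}) gives $\Br=6.05\cdot10^{-12}\,\xi D^2$. The MEG~II limit $1.5\cdot10^{-13}$ \cite{MEG} then requires $D<0.223$.

The $b$ quark alone would give $D=n$. By the Cauchy--Schwarz inequality, the light quarks change $D$ by at most $h\,(m_s^2+m_d^2)^{1/2}/m_b\le0.0186\,h$. By (\ref{h}) and (\ref{xb}), $h\le n+\sqrt{2x}<n+0.231$. So $n<0.223+0.0186\,(n+0.231)$, which gives
\begin{equation}
n<0.232,\qquad n^2<0.054,\qquad h<0.33.
\label{nb}
\end{equation}

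\paragraph{The decays $B_{d,s}\to e\mu$.}
The LHCb limits at 90\% C.L., summed over the two charge states, are $1.0\cdot10^{-9}$ for $B_d$, and $5.4\cdot10^{-9}$ or $6.0\cdot10^{-9}$ for $B_s$ \cite{LHCb}. The two $B_s$ values apply when only the heavy or only the light state decays to $e\mu$. The signal yield is linear in the two contributions, so for a general mixture I impose
\begin{equation}
\frac{\Br_H}{5.4\cdot10^{-9}}+\frac{\Br_L}{6.0\cdot10^{-9}}<1,\qquad \Br_{H,L}=\tfrac12\tau_{H,L}\,\Gamma(B_s^{H,L}\to e\mu).
\label{HL}
\end{equation}
Let $\tilde\beta_H$ and $\tilde\beta_L$ be the values of $\|(a,b)\|^2$ for these two states. Let $\tilde\beta_d$ be its average over $B_d$ and $\bar B_d$. Write $\tau_H/(5.4\cdot10^{-9})=T(1+\omega)$ and $\tau_L/(6.0\cdot10^{-9})=T(1-\omega)$, so that $T=2.692\cdot10^{-4}$~s and $\omega\simeq0.115$. Define
\[
S=\tilde\beta_d+\tfrac12(1+\omega)\tilde\beta_H+\tfrac12(1-\omega)\tilde\beta_L .
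\]
Adding the $B_d$ and $B_s$ limits, with the help of (\ref{width}), gives
\begin{equation}
S<\frac1{0.999}\Big(\frac{10^{-9}}{\Gamma_{B_d}\tau_{B_d}}+\frac1{\Gamma_{B_s}T}\Big)<0.872.
\label{Sup}
\end{equation}
At 100~TeV the two terms in the bracket are 0.187 and 0.684.

\section{The bound for arbitrary mixing}

Each of the conditions (\ref{xb}), (\ref{nb}) and (\ref{Sup}) can be met by a suitable mixing. The sum rule shows that they cannot be met together.

First drop the lepton masses in (\ref{ab}), and call the resulting value of $S$ by the name $S_0$. For the meson $(q'\bar q)$, the pair $(a,b)$ is $(N_{qq'},N'_{qq'})$ in the channel $\mu^-e^+$ and $(N'^*_{q'q},N^*_{q'q})$ in the channel $e^-\mu^+$. Hence $\|(a,b)\|^2=\beta_q$ for both $B_q$ and $\bar B_q$.

The $B_s$ eigenstates are $(B_s\pm e^{i\phi}\bar B_s)/\sqrt2$. Therefore $\tilde\beta_{H,L}=\beta_s\pm\Delta$, where the interference term satisfies
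\begin{equation}
|\Delta|\le|N_{sb}N_{bs}|+|N'_{sb}N'_{bs}|=|N_{bb}N_{ss}|+|N'_{bb}N'_{ss}|\le nh.
\end{equation}
The equality holds because $N$ and $N'$ have rank one. With (\ref{sum}) this gives, for all unitary $L$ and $R$,
\begin{equation}
S_0=\beta_d+\beta_s+\omega\Delta\ \ge\ 1-x-n^2-\omega nh.
\label{S0}
\end{equation}
If $M_X\le100$~TeV, then (\ref{xb}) and (\ref{nb}) imply
\[
S_0>1-0.027-0.054-0.009=0.910.
\]

Now restore the lepton masses. The products which multiply them in (\ref{ab}) satisfy
\[
\sum_{q=d,s}\big(|L_{qe}L_{b\mu}|^2+|L_{be}L_{q\mu}|^2\big)\le\sum_{q,q'}|L_{qe}L_{q'\mu}|^2=1,
\]
and likewise for $R$. By (\ref{eta}), the mass terms for $B_d$ and $B_s$ together have norm below 0.005. The quantity $\sqrt S$ is a norm of the amplitudes with weights at most $1+\omega$. Hence $\sqrt S>\sqrt{S_0}-0.005\sqrt{1+\omega}$, and
\begin{equation}
S>\big(\sqrt{0.910}-0.006\big)^2>0.898.
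\end{equation}
This contradicts (\ref{Sup}). Consequently, for every pair of unitary mixing matrices,
\begin{equation}
\boxed{\;M_X>100\TeV.\;}
\label{main}
\end{equation}

The sum rule is exact, while the number in (\ref{main}) has the accuracy of the widths (\ref{num}). The input errors and the omitted electroweak and $O(\alpha_S(M_X))$ corrections are expected to be several percent in the widths, or 1--2~TeV in the mass. The allowance for higher orders in $\mu\to e\gamma$ matters little: with $\xi=1/4$ the same steps give 99~TeV.

About 3~TeV of the gain over \cite{S} comes from the updated inputs. The rest comes from (\ref{nb}). At the optimum of \cite{S} one has $n^2\simeq0.5$, and half of the leptonic $B$ rate into light leptons goes into the $ee$ and $\mu\mu$ channels. That particular point is already known to conflict with $\mu\to e$ conversion \cite{GH}. Eq.~(\ref{nb}) removes all such points at once. No data on $B\to ee,\mu\mu$ are needed, so interference with the SM in these decays cannot weaken the result.

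The derivation uses only the orthonormality of the $e$ and $\mu$ columns of $L$ and $R$, since the third column can be defined by completion. The bound therefore survives any mixing of the $\tau$ alone with heavy vector-like leptons.

\section{Mixings which approach the bound}

Table~I of \cite{GH} lists the eleven observables found there to limit $M_X$ for some mixing. They are $K_L\to ee,\mu\mu,e\mu$, $K_S\to\mu\mu$, $B_{d,s}\to e\mu,\mu\mu$, the $\mu\to e$ conversion in gold, and the ratios $R_P=\Gamma(P\to e\nu)/\Gamma(P\to\mu\nu)$ for $P=\pi^+,K^+$. All of them, together with $\mu\to e\gamma$, allow $M_X=104$~TeV. To see this, take
\begin{equation}
L=\begin{pmatrix}e^{i\chi}\sin\theta&0&\cos\theta\\-e^{i\chi}\cos\theta&0&\sin\theta\\0&1&0\end{pmatrix},\qquad
R=\begin{pmatrix}\sin\theta&0&\cos\theta\\\cos\theta&0&-\sin\theta\\0&1&0\end{pmatrix},
\label{ex}
\end{equation}
with $\sin^2\theta=0.21$ and $\cos\chi=0.15$. The muon and the $b$ quark couple only to each other. At the order considered there is then no contribution to $\mu\to e\gamma$, to the conversion, to $K\to\mu\mu,e\mu$, or to $B\to\mu\mu$.

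For $B\to e\mu$ one has $\beta_d=0.21$, $\beta_s=0.79$ and $\Delta=0$, with lepton-mass corrections below 1\%. At 104~TeV the widths (\ref{num}) are smaller by a factor 1.172. The limits become $\beta_d<0.219$ and $\beta_s<0.801$, and both are met.

For $K_L\to ee$ one has $A_{ee}=0$. The CP impurity leaves a leptoquark term $2|\epsilon|^2\sin^2\theta\cos^2\theta\,\Gamma_K\tau_{K_L}\simeq3.3\cdot10^{-12}$. Its interference with the pseudoscalar SM amplitude is odd in $\chi$, and the SM branching ratio is $9\cdot10^{-12}$. For one sign of $\chi$ the total is thus below $13\cdot10^{-12}$, within the upper experimental error. If the total falls below the measured range, a mismatch of a few times $10^{-3}$ between the angles in $L$ and $R$ raises it continuously into that range.

For the ratios $R_P$, take the right-handed neutrinos to be heavy, as in \cite{GH}. Let $V$ be the CKM matrix, with $q=d$ for the pion and $q=s$ for the kaon. Adding the square of the leptoquark amplitude, summed over neutrino flavors, to the interference term of \cite{GKMV} gives
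\begin{gather}
\frac{R_P}{R_P^{SM}}-1=-2\kappa_P\,\mathrm{Re}\frac{(VL)_{ue}R^*_{qe}}{V_{uq}}+\kappa_P^2\frac{|R_{qe}|^2}{|V_{uq}|^2},\\
\kappa_P=\frac{\sqrt2\,\pi\alpha_S(M_X)\,m_P^2}{G_FM_X^2m_e(m_u+m_q)}.\nonumber
\end{gather}
Here $\kappa_\pi=0.031$, $\kappa_K=0.028$ and $(VL)_{ue}=0.246\,e^{i\chi}$. The shifts are $-0.09\%$ for the pion and $+0.40\%$ for the kaon. The measured shifts are $(-0.20\pm0.19)\%$ and $(0.48\pm0.37)\%$ \cite{GH}.

The bound (\ref{main}) is therefore within 4\% of the best that these twelve observables can give.

Electric dipole moments are not among them. The phase in (\ref{ex}) induces an electron moment of order $10^{-28}\,e\,$cm. This exceeds the limit of \cite{EDM} unless another source cancels it, so dipole moments may raise the bound. They cannot raise it beyond 110~TeV. Indeed, let $L=R$ be the real permutation $d\leftrightarrow\tau$, $s\leftrightarrow\mu$, $b\leftrightarrow e$, which up to phases is close to the best point of \cite{GH}. It induces no one-loop electric dipole moment, and it shifts $R_K$ by only about $2\cdot10^{-4}$. The only other listed observable it affects is $B_s\to e\mu$, with $\beta_s=1$. At 110~TeV the widths are smaller than (\ref{num}) by a factor 1.47, and (\ref{HL}) is satisfied.

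\section{Consequences for rare decay searches}

The hierarchy $\Gamma(\mu\to e\gamma\gamma)\gg\Gamma(\mu\to e\gamma)$ proposed in \cite{GKMV} relies on a GIM cancellation in the one-photon amplitude. That cancellation does not act on the term (\ref{meg}), which is present even for $L=R$. This $m_b$-enhanced term is familiar from TeV-scale leptoquark models \cite{CFI,FGG,IKOO}.

In the minimal model, $\mu\to e\gamma$ was thought never to give the leading constraint \cite{GH}. However, Table~III of \cite{GH} contains a mixing with $|L_{be}|=|R_{b\mu}|=1$, for which the quoted limit is 102~TeV, from $B_d\to\mu\mu$. This mixing has $D\ge1$, and (\ref{meg}) with $\xi\ge1/2$ gives
\begin{equation}
M_X>200\TeV\qquad(|L_{be}|=|R_{b\mu}|=1).
\end{equation}
The bound stays above 150~TeV even if the MEG~II limit is relaxed threefold. So $\mu\to e\gamma$ should be added to the list of possible first signals.

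The sum rule also guarantees a signal in $B\to e\mu$ if $X$ is not far above the bound. At 150~TeV the meson widths are smaller than at 100~TeV by a factor 5.2, and the width (\ref{meg}) by a factor 5.5. For $M_X\le150$~TeV the steps of Sections 3 and 4 give $x<0.12$, $n^2<0.30$ and $S>0.52$. The present limit at 150~TeV is $S<4.6$. A tenfold improvement of both $B\to e\mu$ limits would thus test every mixing up to that mass.

\section{Conclusions}

\noindent$\bullet$ Unitarity of the quark--lepton mixing connects $B_{d,s}\to e\mu$, the leptonic $K_L$ decays and $\mu\to e\gamma$ through the exact relations (\ref{sum}) and (\ref{A}).

\medskip\noindent$\bullet$ These relations give $M_X>100$~TeV for all left- and right-handed mixing matrices, without a numerical search.

\medskip\noindent$\bullet$ The flavor observables considered allow 104~TeV, and a CP-conserving mixing is allowed at 110~TeV. A substantially higher bound needs a better limit on $B_s\to e\mu$.

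\medskip\noindent$\bullet$ The decay $\mu\to e\gamma$ is not GIM suppressed in this model, and for some mixings it gives the strongest constraint.

\end{document}
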